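\documentclass{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\vk}{\bi{k}}
\newcommand{\vK}{\bi{K}}
\newcommand{\vp}{\bi{p}}
\newcommand{\vq}{\bi{q}}
\newcommand{\vr}{\bi{r}}
\newcommand{\vw}{\bi{w}}
\newcommand{\nc}{n_{\rm c}}
\newcommand{\dg}[1]{\langle\vk|#1|\vk\rangle}
\newcommand{\intk}{\int\frac{\rmd^3k}{(2\pi)^3}}
\newcommand{\intw}{\int\frac{\rmd\omega}{2\pi}}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}

\title[Quantum depletion in potentials of arbitrary strength]
{Quantum depletion of Bose-Einstein condensates in external potentials
of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature depletion of a weakly interacting condensate in a
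periodic or random potential is studied within Bogoliubov theory,
without expansion in the potential. We prove that in three dimensions
every bounded, non-constant potential increases the depletion at given
mean density, whatever its strength, shape or correlation length. The
proof rests on a sum rule that yields a variational principle for the
depleted density. We also bound the depletion from above by the extreme
values of the condensate density, and show that no potential can raise
the inelastic structure factor. For weak potentials, the second-order
depletion is obtained in elementary functions at all wavelengths.
\end{abstract}

\section{Quantum depletion of inhomogeneous condensates beyond
perturbation theory}
\label{intro.sec}

Interactions expel part of a Bose gas from its condensate even at zero
temperature. For a dilute, uniform gas in three dimensions, Bogoliubov
theory \cite{Bogoliubov,LHY} gives the depleted density
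\be\label{dn0}
\delta n^{(0)}=c_3\,\xi^{-3},\qquad c_3=\frac{1}{6\sqrt2\,\pi^2}.
\ee
Here $\xi=\hbar/\sqrt{2mg\nc}$ is the healing length at condensate
density $\nc$ and coupling constant $g>0$. This prediction has been
confirmed in a box trap \cite{Lopes}, and a proof for the many-body
ground state has recently been announced \cite{OpenAI}. In optical
lattices, a much larger depletion is observed \cite{Xu}. One may ask
whether this enhancement is a general law, or whether a suitably shaped
potential could make a condensate purer than it is in free space.

In an inhomogeneous gas, the condensate is the macroscopically occupied
eigenmode $\Phi(\vr)$ of the one-body density matrix \cite{Penrose}.
With the splitting $\hat\Psi=\Phi+\delta\hat\Psi$ of the field operator,
the depleted density is
\be\label{dndef}
\delta n=\av{\langle\delta\hat\Psi^\dagger(\vr)\,
\delta\hat\Psi(\vr)\rangle},
\ee
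where the bar averages over a unit cell or over the disorder. M\"uller
and Gaul \cite{MG12} stressed that \eref{dndef} must be distinguished
from the population of non-zero momenta studied by Huang and Meng
\cite{HuangMeng}, which includes the deformation of $\Phi$. They named
$\delta n-\delta n^{(0)}$ the potential depletion, and expressed it to
second order in the potential $V$ as a momentum integral. Numerical
integration gave a positive result in three dimensions.

That calculation has since been extended to tight-binding models
\cite{GM13}, to finite temperature \cite{GM14}, and recently to the
superfluid density \cite{M26}, always to order $V^2$. Results for
stronger potentials rely on numerical diagonalization \cite{Singh} or
on a separation of scales, as in the local-density approximation (LDA)
\cite{Timmermans} and in effective-mass and tight-binding treatments of
lattices \cite{Kraemer,Orso}. To our knowledge, even the sign of the
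potential depletion has not been established in general. There are two
obstacles. The depletion is not an energy, so the Rayleigh-Ritz
principle does not apply to it. Nor can the gases be compared momentum
by momentum, since a smooth potential lowers the population at
$k\xi<1$ \cite{MG12}.

In this article we show that the Bogoliubov depletion of a
three-dimensional gas in any bounded periodic or random potential obeys
\be\label{main}
1\le\frac{\delta n}{\delta n^{(0)}}\le
\left(\frac{n_+^2}{n_-\,\nc}\right)^{3/2},
\ee
with equality on the left only if the potential is constant. Here
$\nc$, $n_+$ and $n_-$ are the mean, the supremum and the infimum of
$\Phi^2$, and $\delta n^{(0)}$ is taken at the same $\nc$ and $g$. The
lower bound is the main result. \Sref{fluct.sec} recalls the Bogoliubov
vacuum in operator form. In \sref{sumrule.sec} we derive a sum rule for
$\delta n$ and turn it into a variational inequality, from which
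\sref{bounds.sec} obtains the lower bound; the upper bound is proved
there as well. In \sref{weak.sec} we evaluate the second-order kernel
of \cite{MG12} in closed form and apply it to lattices and random
potentials. \Sref{summary.sec} summarizes.

\section{Quantum fluctuations around the deformed condensate}
\label{fluct.sec}

\subsection{Mean-field ground state and averages}

We set $\hbar^2/2m=1$, so that $\xi^{-2}=g\nc$, and work in the infinite
system. The potential is bounded, and is either periodic or a
statistically homogeneous, ergodic random field. The condensate
amplitude is a bounded, positive solution of the Gross-Pitaevskii (GP)
equation
\be\label{GP}
h_0\Phi=0,\qquad h_0=-\nabla^2+V+g\Phi^2-\mu ,
\ee
which is periodic or statistically homogeneous along with $V$.
Integration by parts gives
\be\label{gsrep}
\int\rmd^3r\,(\Phi\varphi)^*h_0(\Phi\varphi)
=\int\rmd^3r\,\Phi^2|\nabla\varphi|^2 ,
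\ee
and hence $h_0\ge0$.

All operators $O$ used below are built from $V$, $\Phi$ and
$\vp=-\rmi\nabla$. Their plane-wave diagonal element and their trace per
unit volume are
\be\label{trace}
\dg{O}=\av{\rme^{-\rmi\vk\cdot\vr}\,O\,\rme^{\rmi\vk\cdot\vr}},
\qquad
\tr O=\intk\,\dg{O}.
\ee
The first quantity is an expectation value in a normalized state, and
therefore respects operator inequalities. The second is positive and
cyclic, and obeys H\"older's inequality \cite{Bellissard,Bouclet}. For a
periodic potential it is the ordinary trace in each Bloch sector,
integrated over the Brillouin zone. For any function $w$ of momentum,
$\dg{w(\vp)O}=w(\vk)\dg{O}$.

\subsection{Bogoliubov vacuum}

In terms of the quadratures $\delta\hat\Psi=(\hat X+\rmi\hat P)/\sqrt2$,
the quadratic Hamiltonian is, up to a constant,
\be\label{HB}
\hat H=\frac12\int\rmd^3r\left[\hat X(h+U)\hat X+\hat P h\hat P\right],
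\qquad U=2g\Phi^2,
\ee
with $h=h_0$. This is the Hamiltonian of \cite{MG12,GM11}, whose
density and phase fluctuations are $\sqrt2\,\Phi\hat X$ and
$\hat P/(\sqrt2\,\Phi)$. To regularize the Goldstone mode we take
\be
h=h_0+\lambda,\qquad\lambda>0.
\ee
The parameter $\lambda$ couples to the number of non-condensed
particles, and the ground-state energy is concave in it. The depleted
density $\delta n_\lambda$ thus grows as $\lambda$ decreases, and
$\delta n$ is its limit for $\lambda\to0$, which we allow to be
infinite. In a periodic potential this limit is the usual
Brillouin-zone integral, by monotone convergence.

The diagonalization of \eref{HB} is standard; see \cite{Grech,Grillakis}
for mathematical treatments. Define
\be
E=[h^{1/2}(h+U)h^{1/2}]^{1/2},\qquad R=h^{1/2}E^{-1/2},
\ee
so that
\be\label{diag}
R^\dagger(h+U)R=E,\qquad h=RER^\dagger .
\ee
The canonical transformation $\hat X=R\hat X'$,
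$\hat P=(R^\dagger)^{-1}\hat P'$ turns \eref{HB} into oscillators whose
frequencies form the spectrum of $E$. In their vacuum, the covariances
of $\hat X$ and $\hat P$ are $S/2$ and $S^{-1}/2$, where $S=RR^\dagger$.
By \eref{diag}, this operator solves
\be\label{riccati}
S(h+U)S=h .
\ee
The density matrix of the fluctuations and the depleted density are
\be\label{gamma}
\gamma=\frac14\left(S+S^{-1}-2\right),\qquad
\delta n_\lambda=\tr\gamma .
\ee
In the homogeneous gas at $\lambda=0$, the operator $E$ reduces to
$\epsilon_k=k(k^2+2g\nc)^{1/2}$, and $S$ to the structure factor
$s_k=k^2/\epsilon_k$.

\subsection{Density response}

It follows from \eref{diag} that
\be\label{G}
G(\omega)\equiv\left(h+U+\omega^2h^{-1}\right)^{-1}
=R\,\frac{E}{E^2+\omega^2}\,R^\dagger,
\qquad S=\int\frac{\rmd\omega}{\pi}\,G(\omega).
\ee
Frequency integrals run over the real line unless limits are shown.
Replacing $U$ in $G$ by $2gn_+$ or by zero, we obtain
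\be\label{Sbounds}
\left(\frac{h}{h+2gn_+}\right)^{1/2}\le S\le1 .
\ee
We shall need the bare and the screened density response at imaginary
frequency,
\be\label{yF}
y(\omega)=2g\,\Phi\,\frac{h}{h^2+\omega^2}\,\Phi,\qquad
F(\omega)=2g\,\Phi\,G(\omega)\,\Phi=\frac{y}{1+y}.
\ee
Both are non-negative operators. The last equality is the resolvent
identity $F=y-yF$, familiar from the random-phase approximation. The
integrals of $y$ and $F$ over $\rmd\omega/2\pi$ are $g\Phi^2$ and
$g\Phi S\Phi$, respectively. Their difference is
\be\label{oneminusS}
g\,\Phi(1-S)\Phi=\intw\,\frac{y^2}{1+y}.
\ee

\section{Variational principle for the depleted density}
\label{sumrule.sec}

Throughout this section $\lambda>0$ is fixed. The convergence of the
traces and the removal of cutoffs are justified in \ref{conv.apx}.

\subsection{Sum rule}

An infinitesimal momentum boost along the axis $j$ acts on operators as
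\be
\partial_jO=\rmi[O,r_j].
\ee
This operation obeys the product rule, differentiates functions of
$\vp$, and annihilates functions of $\vr$. In particular
$\partial_jh=2p_j$ and $\partial_jU=0$. Since boosts leave the trace
unchanged, one may integrate by parts under it.

We apply $\partial_j$ to \eref{riccati} and introduce the Hermitian
operator $Y_j=R^{-1}(\partial_jS)(R^\dagger)^{-1}$. With \eref{diag},
the result is
\be\label{lyap}
R\,(EY_j+Y_jE)\,R^\dagger=2\,(p_j-Sp_jS).
\ee
Next we multiply by
$S^{-1}(\partial_jS)S^{-1}=(R^\dagger)^{-1}Y_jR^{-1}$ and take the
trace. No sum over $j$ is implied:
\be\label{step}
\tr(EY_j^2)
=\tr\left\{p_j\left[S^{-1}(\partial_jS)S^{-1}-\partial_jS\right]\right\}
=-4\tr(p_j\,\partial_j\gamma).
\ee
One integration by parts gives the sum rule
\be\label{sumrule}
\delta n_\lambda=\frac14\tr(EY_j^2),\qquad j=1,2,3 .
\ee
It is of the Thomas-Reiche-Kuhn type. Such commutator identities have
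long been used to derive eigenvalue inequalities for Schr\"odinger
operators \cite{Harrell}. Here the identity expresses the depletion as
a positive quadratic form, which can be bounded from below with a trial
operator.

\subsection{Trial operator}

For any Hermitian $Z$ we have $\tr[E(Y_j-Z)^2]\ge0$. Therefore
\be\label{var}
\delta n_\lambda\ge\frac14\tr[Y_j(EZ+ZE)]-\frac18\tr[Z(EZ+ZE)].
\ee
Let $\vw(\vk)$ be a smooth real vector field of compact support, and
write $w_j$ for the operator $w_j(\vp)$. We choose
\be
Z=8\int_0^\infty\rmd\tau\,\rme^{-\tau E}Q\,\rme^{-\tau E},
\qquad Q=g\,R^\dagger\Phi\,w_j\,\Phi R ,
\ee
which solves $EZ+ZE=8Q$. The right-hand side of \eref{var} becomes
$2\tr(Y_jQ)-\tr(ZQ)$.

In the first term the factors $R$ cancel. Integrating by parts and
using \eref{oneminusS}, we find
\be\label{term1}
\tr(Y_jQ)=g\tr[w_j\,\Phi(\partial_jS)\Phi]
=\intw\tr\left[(\partial_jw_j)\,\frac{y^2}{1+y}\right].
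\ee
The second term contains
$N(\tau)=g\,\Phi R\,\rme^{-|\tau|E}R^\dagger\Phi$. By \eref{G} and
\eref{yF}, the Fourier transform of $N(\tau)$ is $F(\omega)$, so
Parseval's theorem gives
\be\label{term2}
\fl\tr(ZQ)=4\int_{-\infty}^{\infty}\rmd\tau\,\tr(w_jNw_jN)
=4\intw\tr(w_jFw_jF)\le4\intw\tr(w_j^2F^2).
\ee
The last step expresses the positivity of
$\tr([w_j,F]^\dagger[w_j,F])$. After summing over the three axes we have
\be\label{general}
\fl 3\,\delta n_\lambda\ge\intk\intw\,
\Big\langle\vk\Big|\,2(\nabla_{\vk}\cdot\vw)\,\frac{y^2}{1+y}
-4\vw^2\,\frac{y^2}{(1+y)^2}\,\Big|\vk\Big\rangle .
\ee

In the gapless homogeneous gas, the optimal trial operator $Z=Y_j$
corresponds to $\vw=\vk/(2k^2)$. We make this choice for every
potential. Then $2\nabla_{\vk}\cdot\vw=4\vw^2=k^{-2}$, and the two terms
in \eref{general} combine to
\be\label{key}
\delta n_\lambda\ge\frac13\intk\,\frac1{k^2}\intw\,
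\Big\langle\vk\Big|\,\frac{y^3}{(1+y)^2}\,\Big|\vk\Big\rangle .
\ee
The unknown Bogoliubov modes have dropped out. What remains is a
function of the bare response $y$, and this function is convex, with
second derivative $6y/(1+y)^4$.

\section{Bounds on the potential depletion}
\label{bounds.sec}

\subsection{Comparison with the homogeneous response}

Let $\nu_{\vk}(\rmd e)$ be the spectral distribution of $h_0$ in the
normalized state $\Phi\,\rme^{\rmi\vk\cdot\vr}/\sqrt{\nc}$. It is a
probability distribution on $e\ge0$, and by \eref{yF}
\be\label{ydiag}
\dg{y}=g\nc\int\nu_{\vk}(\rmd e)\,
\frac{2(e+\lambda)}{(e+\lambda)^2+\omega^2}.
\ee
The GP equation implies
$(h_0-k^2)\Phi\,\rme^{\rmi\vk\cdot\vr}
=-2\rmi(\vk\cdot\nabla\Phi)\,\rme^{\rmi\vk\cdot\vr}$.
Since $\av{\Phi\nabla\Phi}=0$, the mean and variance of $\nu_{\vk}$ are
\be\label{moments}
\int\nu_{\vk}(\rmd e)\,e=k^2,\qquad
\int\nu_{\vk}(\rmd e)\,(e-k^2)^2
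=\frac{4}{\nc}\,\av{(\vk\cdot\nabla\Phi)^2}.
\ee
The first relation is the $f$-sum rule \cite{PS}. Thus the potential
broadens the distribution without moving its mean. In the gapless
homogeneous gas the distribution is sharp, and the response is
\be
y_k(\omega)=\frac{2g\nc k^2}{k^4+\omega^2}.
\ee

We now show that this broadening increases every integral of the type
\eref{key}. The argument combines plane-wave trial states, in the
spirit of Kr\"oger's eigenvalue bound \cite{Kroeger}, with the classical
majorization argument of Hardy, Littlewood and P\'olya \cite{HLP}.
Let $f$ be a smooth function with $f(0)=f'(0)=0$, with $f'$ bounded,
and with $f''(y)>0$ for $y>0$. As $f$ lies above its tangent at the
number $y_k$,
\be\label{tangent}
\dg{f(y)}\ge f(y_k)+f'(y_k)\left[\dg{y}-y_k\right].
\ee
Inserting \eref{ydiag} and integrating over frequency, we obtain
\be\label{compare0}
\fl\intw\,\dg{f(y)}\ge\intw\,f(y_k)
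+g\nc\int\nu_{\vk}(\rmd e)\left[\psi_k(e+\lambda)-\psi_k(k^2)\right],
\ee
where
\be\label{psi}
\fl\psi_k(e)=\intw\,f'(y_k)\,\frac{2e}{e^2+\omega^2}
=\frac2\pi\int_0^\infty\rmd\omega
\left[-\frac{\partial f'(y_k)}{\partial\omega}\right]
\arctan\frac{\omega}{e}.
\ee
The second form follows by partial integration and extends
continuously to $e=0$. Its square bracket is positive, because $y_k$
decreases with $\omega$ and $f'$ is increasing. Moreover,
$\arctan(\omega/e)$ is strictly convex in $e\ge0$. Hence $\psi_k$ is
bounded, continuous and strictly convex. Letting $\lambda\to0$ in
\eref{compare0} gives
\be\label{compare}
\liminf_{\lambda\to0}\intw\,\dg{f(y)}\ge\intw\,f(y_k)+g\nc D_{\vk},
\ee
with
\be\label{Dk}
D_{\vk}=\int\nu_{\vk}(\rmd e)\left[\psi_k(e)-\psi_k(k^2)\right]\ge0 .
\ee
The sign follows from Jensen's inequality and the $f$-sum rule.
Furthermore, $D_{\vk}>0$ whenever the variance in \eref{moments} is
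non-zero.

A first application is to $f(y)=y^2/(1+y)$. The inelastic static
structure factor, which omits elastic scattering by the mean density
profile, is $\mathcal{S}(\vk)=\dg{\Phi S\Phi}/\nc$ in the limit
$\lambda\to0$. From \eref{oneminusS} and \eref{compare},
\be\label{Sk}
\mathcal{S}(\vk)\le s_k=\frac{k\xi}{\sqrt{2+(k\xi)^2}}.
\ee
The structure factor in a one-dimensional lattice was computed by
Menotti \textit{et al} \cite{Menotti}. The bound \eref{Sk} holds for
all potentials of our class and all $\vk\ne0$. Its derivation is valid
in any dimension.

\subsection{The homogeneous gas is the least depleted}

We now take $f(y)=y^3/(1+y)^2$. Using
$y_k/(1+y_k)=2g\nc k^2/(\epsilon_k^2+\omega^2)$, one finds
\be
\fl\intw\,f(y_k)=g\nc\left[1-s_k-\frac{s_k(1-s_k^2)}{2}\right]
=\frac{g\nc}{2}(1-s_k)^2(2+s_k).
\ee
The substitution $k\xi=\sqrt2\tan\theta$ gives $s_k=\sin\theta$, and
\be\label{homint}
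\fl\frac13\intk\,\frac1{k^2}\intw\,f(y_k)
=\frac{\sqrt2}{12\pi^2\xi^3}\int_0^{\pi/2}\rmd\theta
\left(\frac{2}{1+\sin\theta}-\sin\theta\right)=\delta n^{(0)},
\ee
since the angular integral equals one. The integrand of \eref{key} is
non-negative, so Fatou's lemma allows us to take $\lambda\to0$ under the
momentum integral. Combining \eref{key}, \eref{compare} and
\eref{homint}, we arrive at
\be\label{lower}
\delta n\ge\delta n^{(0)}+\frac{g\nc}{3}\intk\,\frac{D_{\vk}}{k^2}.
\ee
If $V$ is not constant, then neither is $\Phi$, by \eref{GP}. The
variance in \eref{moments}, and with it $D_{\vk}$, is then positive for
almost every $\vk$. This proves the lower bound in \eref{main},
including the case of equality:
\emph{in three dimensions, every non-constant potential strictly
increases the quantum depletion}.

Neither the amplitude nor the period of the potential enters this
statement. It therefore also covers any finite sample of smooth
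Gaussian or speckle disorder, repeated periodically. The dimension, on
the other hand, matters. The integrand of \eref{general} is convex at
$y=0$ only if $\nabla_{\vk}\cdot\vw\ge2\vw^2$. For $\vw=\vk/(2k^2)$ in
$d$ dimensions, this requires $d\ge3$. Our proof thus does not extend
to $d=2$, where the potential depletion vanishes in the LDA
\cite{MG12}.

\subsection{Upper bound}

The upper bound is simpler. Assume $n_->0$, since otherwise there is
nothing to prove. By \eref{gamma}, $\gamma$ is a decreasing function of
$S$ on the interval $(0,1]$. The min-max principle and \eref{Sbounds}
then give
\be\label{up1}
\delta n_\lambda\le\tr u(h_0),\qquad
u(e)=\frac{e+gn_+}{2\sqrt{e(e+2gn_+)}}-\frac12 ,
\ee
where we have dropped $\lambda$ because $u$ is decreasing. According to
\eref{gsrep}, any state $\Phi\varphi$ in the spectral subspace
$h_0\le e$ satisfies
$n_-\int|\nabla\varphi|^2\le e\,n_+\int|\varphi|^2$. The number of such
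states per unit volume is therefore at most that of the plane waves with
$k^2\le e\,n_+/n_-$. This is $(n_+/n_-)^{3/2}$ times the free
integrated density of states. Integrating against $-u'(e)\ge0$, we get
\be
\delta n\le(n_+/n_-)^{3/2}\intk\,u(k^2)
=c_3\left(gn_+^2/n_-\right)^{3/2},
\ee
which completes the proof of \eref{main}.

The densities $n_\pm$ can be eliminated in favour of the potential.
Multiply \eref{GP} by $\max(\Phi-c,0)$, with $gc^2=\mu-\inf V$, and
average. The kinetic and the potential term are both non-negative, so
both vanish, and $gn_+\le\mu-\inf V$. In the same way,
$\max(c-\Phi,0)$ yields $gn_-\ge\mu-\sup V$. Hence
$n_+-n_-\le\eta\,\nc$, where $\eta=(\sup V-\inf V)/g\nc$. For $\eta<1$,
the ratio $x=n_-/\nc$ lies in $[1-\eta,1]$, and
$n_+^2/(n_-\nc)\le(x+\eta)^2/x$. This convex function is largest at an
endpoint, so that
\be\label{upperV}
1\le\frac{\delta n}{\delta n^{(0)}}
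\le\max\left\{(1+\eta)^3,\,(1-\eta)^{-3/2}\right\}.
\ee
The consistency condition $\delta n\ll\nc$ of Bogoliubov theory was
checked to order $V^2$ in \cite{MG12}. By \eref{upperV}, it holds to all
orders for a sufficiently dilute gas at any fixed $\eta<1$, uniformly in
the correlation length.

\section{Potential depletion in closed form}
\label{weak.sec}

\subsection{Layered potentials}

Suppose that $V$ depends on $z$ only. The transverse momentum is then
conserved, and it enters \eref{HB} through the shift
$\lambda\to\lambda+k_\perp^2$. Let
$\calE(\lambda)=\frac12\tr_z(E-h-U/2)$ be the ground-state energy per
unit length of the normal-ordered, one-dimensional Bogoliubov
Hamiltonian with the same profile $g\Phi^2(z)$. It vanishes for
$\lambda\to\infty$. By the Hellmann-Feynman theorem, its derivative is
the one-dimensional depleted density. Therefore
\be\label{layer}
\delta n=\int\frac{\rmd^2k_\perp}{(2\pi)^2}\,\calE'(k_\perp^2)
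=-\frac{\calE(0)}{4\pi}.
\ee
At any potential depth, the depletion of a layered gas is thus given by
a one-dimensional zero-point energy.

\subsection{Second-order kernel}

To order $V^2$, the Fourier components of an arbitrary potential
contribute independently \cite{MG12}. It suffices to treat a single
cosine, which is a layered potential. The expansion of \eref{layer} is
carried out in \ref{kernel.apx}, with the result
\be\label{second}
\frac{\delta n^{(2)}}{\delta n^{(0)}}
=3\sum_{\vq\ne0}b\!\left(\frac{q\xi}{\sqrt2}\right)
\frac{|V_{\vq}|^2}{(q^2+2g\nc)^2},
\ee
where
\be\label{b}
b(\kappa)=\kappa^2
+\frac{\kappa^2+1}{\kappa^2+2}\,\frac{\arctan\kappa}{\kappa}
-\frac{\kappa^2(\kappa^2+1)^2}{\kappa^2+2}\,
\frac{\arsinh(2/\kappa)}{2\sqrt{\kappa^2+4}}.
\ee
In the notation of \cite{MG12}, where the kernel is left as a momentum
integral, $M_3(q\xi)=3c_3\,b(q\xi/\sqrt2)/[2+(q\xi)^2]^2$. By
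\eref{lower}, $b$ cannot be negative at any wavelength. Its limits are
\be\label{limits}
\fl b(\kappa)=\frac12+\kappa^2\left(\frac{13}{12}
-\frac18\ln\frac4\kappa\right)+\Or(\kappa^4\ln\kappa)
\quad(\kappa\to0),\qquad b(\infty)=\frac83 .
\ee

\subsubsection{Lattice potential --}
For $V(\vr)=\sum_jV_j\cos(\vK_j\cdot\vr)$, equation \eref{second} reads
\be
\frac{\delta n^{(2)}}{\delta n^{(0)}}=\frac32\sum_j
\left(\frac{V_j}{g\nc}\right)^2
\frac{b(K_j\xi/\sqrt2)}{[2+(K_j\xi)^2]^2}.
\ee
For long periods this tends to $3\av{V^2}/[8(g\nc)^2]$, the
Thomas-Fermi value of \cite{MG12}. For short periods it can be checked
against the picture of Kr\"amer \textit{et al} \cite{Kraemer}, in which
a one-dimensional lattice raises the depletion through an effective
coupling and an effective mass. Writing $\Phi=\sqrt{\nc}\,(1+\phi)$,
both $g^*/g=\av{\Phi^4}/\nc^2$ and $m^*/m=\nc\av{\Phi^{-2}}$ equal
$1+4\av{\phi^2}$ to second order. The depletion then grows by the factor
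$(g^*/g)^{3/2}(m^*/m)^{1/2}=1+8\av{\phi^2}$, in agreement with
$3b(\infty)=8$.

One might hope to strengthen \eref{main} by replacing $\delta n^{(0)}$
with the larger LDA value $c_3\av{(g\Phi^2)^{3/2}}$. This is not
possible. To second order, the LDA amounts to replacing $b(\kappa)$ by
$1/2$. Because of the logarithm in \eref{limits}, a weak lattice of
sufficiently long period has a depletion slightly below this value.

\subsubsection{Random potential --}
For a centred random potential with power spectrum
$\mathcal{C}(\vq)=\int\rmd^3r\,\rme^{-\rmi\vq\cdot\vr}\,
\av{V(\vr)V(0)}$, we have
\be
\frac{\delta n^{(2)}}{\delta n^{(0)}}
=3\int\frac{\rmd^3q}{(2\pi)^3}\,
\frac{b(q\xi/\sqrt2)\,\mathcal{C}(\vq)}{(q^2+2g\nc)^2}.
\ee
In the white-noise limit this becomes
$\beta_3\,\mathcal{C}(0)/[(g\nc)^2\xi^3]$. The remaining integral is
evaluated in \ref{kernel.apx}:
\be\label{beta}
\beta_3=\frac{3\sqrt2}{4\pi^2}\int_0^\infty
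\frac{\kappa^2\,b(\kappa)}{(1+\kappa^2)^2}\,\rmd\kappa
=\frac{3\sqrt2}{8\pi}\left(\pi-\frac32-\ln2\right)\approx0.1601 .
\ee
This agrees with the value $\beta_3\approx0.160$ obtained numerically in
\cite{MG12}, and provides a check of \eref{b} at intermediate
wavelengths.

\section{Summary}
\label{summary.sec}

A sum rule expresses the quantum depletion of an inhomogeneous
condensate as a positive quadratic form. With a suitable trial operator
and the $f$-sum rule, it shows that in three dimensions the homogeneous
gas has the smallest depletion at given mean density. The result holds
to all orders in any bounded periodic or random potential. It comes
with an explicit upper bound on the depletion and with a bound on the
structure factor. For weak potentials, the depletion kernel and its
white-noise integral have been obtained in closed form.

These statements concern Bogoliubov theory at zero temperature. They
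describe the physical gas as long as the depletion is small, and make
no claim about the Mott or Bose-glass regimes. Whether the lower bound
also holds in two dimensions, or at finite temperature, remains open.

\appendix

\section{Convergence of the traces}
\label{conv.apx}

Fix $\lambda>0$, and put $\Lambda=1+\vp^2$ and $C=1-S$. By
\eref{Sbounds}, the operators $S$, $R$ and their inverses are bounded.
The constants below may depend on $\lambda$, but none of them enters
\eref{key}. We write $O\in L^r$ if $\tr|O|^r<\infty$. By \eref{trace},
$\Lambda^{-\alpha}\in L^r$ whenever $2\alpha r>3$.

The operator $G(\omega)$ is the upper left entry of
\be\label{nambu}
\calG=\left(\begin{array}{cc}h+U&\omega\\-\omega&h\end{array}\right)^{-1}.
\ee
The Hermitian part of $\calG^{-1}$ is at least $\lambda$, so
$\|\calG\|\le1/\lambda$. Also, $\calG^{-1}$ differs by a bounded,
$\omega$-independent term from a normal operator with eigenvalues
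$\Lambda\pm\rmi\omega$. The resolvent identity then gives
\be\label{resbound}
\|\Lambda^\alpha\calG\|+\|\calG\Lambda^\alpha\|
\le\mathrm{const}\,(1+|\omega|)^{\alpha-1},\qquad0\le\alpha\le1 .
\ee
The same estimate holds for $\calG_0$, the value of $\calG$ at $U=0$.
From \eref{G},
\be
C=\int\frac{\rmd\omega}{\pi}
\left[\calG_0\,\mathrm{diag}(U,0)\,\calG\right]_{11}.
\ee
Since $\partial_j\calG=-2\calG p_j\calG$, and likewise for $\calG_0$,
a boost derivative improves the decay of the integrand by
$(1+|\omega|)^{-1/2}$. Consequently, for $\alpha,\alpha'\in[0,1]$, the
operator $\Lambda^\alpha C\Lambda^{\alpha'}$ is bounded if
$\alpha+\alpha'<1$, and $\Lambda^\alpha(\partial_jS)\Lambda^{\alpha'}$
is bounded if $\alpha+\alpha'<3/2$. H\"older's inequality now yields
\be\label{classes}
\fl C\in L^2,\quad\Lambda^{1/2}\partial_jS\in L^2,\quad
p_jC\in L^4,\quad\Lambda\,\partial_jS\in L^4,\quad
\partial_jS\in L^{4/3}.
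\ee
One may take $\alpha'=7/8$ for the first two statements,
$\alpha'=7/16$ for the next two, and $\alpha=\alpha'=5/8$ for the last.

The first two statements show that
$\tr\gamma=\frac14\tr(CS^{-1}C)$ and
$\tr(EY_j^2)=\tr[(\partial_jS)(h+U)(\partial_jS)S^{-1}]$ are finite.
In \eref{lyap} we write $p_j-Sp_jS=p_jC+Cp_jS$. Each trace on the way to
\eref{step} then contains one factor in $L^4$ and one in $L^{4/3}$, and
cyclic permutations are allowed. The right-hand side of \eref{step}
stands for
\be
\tr\left[p_jC\,S^{-1}(\partial_jS)S^{-1}\right]
+\tr\left[(\partial_jS)S^{-1}\,Cp_j\right].
\ee
To integrate by parts, replace $p_j$ by $p_j\chi(\vp/K)$, where $\chi$
is smooth, compactly supported and equal to one near the origin. The
last expression becomes
$-4\tr(p_j\chi\,\partial_j\gamma)=4\tr[\partial_j(p_j\chi)\,\gamma]$.
The function $\partial_j(p_j\chi)$ is uniformly bounded and tends to
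one as $K\to\infty$, which proves \eref{sumrule}.

The trial operator is admissible because $Q\in L^2$ and $E\ge\lambda$.
These imply that $\tr(EZ^2)=4\tr(ZQ)$ is finite. Finally, to pass from
\eref{general} to \eref{key}, multiply $\vk/(2k^2)$ by smooth radial
cutoffs at small and large $k$, chosen so that $|\nabla_{\vk}\cdot\vw|$
and $\vw^2$ remain below $\mathrm{const}/k^2$. After the frequency
integration, both terms in \eref{general} are bounded by a multiple of
$k^{-2}\dg{\Phi C\Phi}$. This function is integrable at small $k$
because $C$ is bounded, and at large $k$ by the Cauchy-Schwarz
inequality, because $C\in L^2$. Dominated convergence removes the
cutoffs.

\section{Second-order integrals}
\label{kernel.apx}

We choose units with $2g\nc=1$, so that $\kappa=q$ and
$\delta n^{(0)}=1/(24\pi^2)$. Write $\Phi=\sqrt{\nc}\,(1+\phi)$. To
first order, the GP equation gives $\phi_q=-V_q/(q^2+1)$. We have
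$h_0=p^2+W$ with $W=\Phi''/\Phi$. The first-order modulations are
$W_q=-q^2\phi_q$ and $U_q=2\phi_q$. To second order only the mean values
matter, namely $\av{W}=\sum_qq^2|\phi_q|^2$ and $\av{U}=1$.

The zero-point energy is
$\calE=\frac12\intw\tr_z\ln\calG^{-1}-\frac12\tr_z(h+U/2)$, up to a
constant. Its second-order part is
$\calE^{(2)}=(2\pi)^{-1}\sum_q|\phi_q|^2\int_0^\infty I\,\rmd\omega$,
with
\be\label{I1}
\fl I=\int\frac{\rmd k}{2\pi}\left\{
q^2\left[\Tr\calG_k-\frac{2k^2}{k^4+\omega^2}\right]
-\frac12\Tr\left[\calG_k(2\Pi-q^2)\,\calG_{k+q}(2\Pi-q^2)\right]\right\}.
\ee
Here $\Tr$ is the $2\times2$ trace, $\Pi=\mathrm{diag}(1,0)$, and
$\calG_k$ is \eref{nambu} for the homogeneous gas. The first term is
$\av W$ times the homogeneous depletion, and the second is the usual
bubble. Their infrared singularities cancel, which allows us to set
$\lambda=0$.

The eigenvalues of $\calG_k^{-1}$ are $k^2+m_\pm^2$, where
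\be
m_\pm=\frac{s\pm t}{2},\qquad s=\sqrt{1+2\omega},\qquad
t=\sqrt{1-2\omega}.
\ee
Thus $m_+^2+m_-^2=1$ and $m_+m_-=\omega$. The upper left entries of the
two spectral projectors are $P_\pm=\pm m_\pm^2/(st)$. The momentum
integrals follow from
\be
\int\frac{\rmd k}{2\pi}\,\frac{1}{(k^2+m^2)[(k+q)^2+m'^2]}
=\frac{m+m'}{2mm'\,[q^2+(m+m')^2]},
\ee
and give
\be\label{I2}
I=\sum_{a=\pm}\frac{2q^2m_a^2+2q^2P_a-2P_a^2}{m_a(q^2+4m_a^2)}
+\frac{s^2-1}{s\,t^2(q^2+s^2)}-\frac{q^2}{\sqrt{2\omega}}.
\ee

In the term $a$ of the sum, we use the other root $c=m_{-a}$ as
integration variable. Then $m_a^2=1-c^2$, $P_a=(1-c^2)/(1-2c^2)$ and
$\rmd\omega=(1-2c^2)\,\rmd c/m_a$. This term, multiplied by
$\rmd\omega$, becomes
\be\label{partial}
\left[q^2-\frac{q^2(q^2+1)^2}{(q^2+2)(q^2+4-4c^2)}
+\frac{1}{(q^2+2)(2c^2-1)}\right]\rmd c .
\ee
The paths $c=m_\pm$ start at $1$ and $0$, respectively, meet at
$1/\sqrt2$, and continue to $\rme^{\pm\rmi\pi/4}\infty$. The three parts
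of \eref{partial} are integrated as follows.

The first part, together with the last term of \eref{I2}, gives
$q^2(s-1-\sqrt{2\omega})$, which tends to $-q^2$ as $\omega\to\infty$.

In the second part, the two tails can be rotated to $\pm\rmi\infty$,
where they cancel. There remains
\be\label{arsinh}
\sum_\pm\int\frac{\rmd c}{q^2+4-4c^2}
=-\int_0^1\frac{\rmd c}{q^2+4-4c^2}
=-\frac{\arsinh(2/q)}{2\sqrt{q^2+4}}.
\ee

In the third part, $\sum_\pm\rmd c/(2c^2-1)=-\rmd s/t^2$. We add the
middle term of \eref{I2}, using $\rmd\omega=s\,\rmd s$ and $t^2=2-s^2$.
The pole at $t=0$ cancels, and we are left with
\be
-\frac{q^2+1}{q^2+2}\int_1^\infty\frac{\rmd s}{q^2+s^2}
=-\frac{q^2+1}{q^2+2}\,\frac{\arctan q}{q}.
\ee
Altogether $\int_0^\infty I\,\rmd\omega=-b(q)$. By \eref{layer},
$\delta n^{(2)}=(8\pi^2)^{-1}\sum_q|\phi_q|^2b(q)$, which is
\eref{second}.

It remains to evaluate the integral in \eref{beta}. After a partial
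integration, the arctangent term of \eref{b} contributes
\be\label{J1}
\frac12\int_0^\infty\frac{\rmd\kappa}{1+\kappa^2}\,
\ln\frac{2+\kappa^2}{1+\kappa^2}=\frac\pi2\ln\frac{1+\sqrt2}{2}.
\ee
For the other two terms we use the integral representation
\eref{arsinh} and
\be
\int_0^\infty\left[\frac{\kappa^4}{(\kappa^2+A^2)(\kappa^2+B^2)}-1\right]
\rmd\kappa=-\frac\pi2\left(B+\frac{A^2}{A+B}\right),
\ee
once with $A=B=1$, and once with $A=\sqrt2$ and $B=2\sqrt{1-c^2}$. They
contribute
\be\label{J2}
\fl-\frac{3\pi}{4}+\frac\pi2\int_0^1\rmd c
\left(B+\frac{2}{\sqrt2+B}\right)
=-\frac{3\pi}{4}+\frac\pi2\left[\pi-\ln(1+\sqrt2)\right].
\ee
The sum of \eref{J1} and \eref{J2} is
$\frac\pi2(\pi-\frac32-\ln2)$, as stated in \eref{beta}.

\end{document}
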